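\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\avec}{\mathbf{a}}
\newcommand{\kvec}{\mathbf{k}}
\newcommand{\nvec}{\mathbf{n}}
\newcommand{\rvec}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lvec}{\boldsymbol{\ell}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}

\title{Optimal colorful fractional Helly theorems\\ with one point for many colors}
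\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimal colorful fractional Helly theorem of Bulavka, Goodarzi, and Tancer finds a large intersecting subfamily in one of $d+1$ families of convex sets in $\R^d$. McGinnis has recently extended it to $d$-Leray complexes.

We show that with more families a single point serves many of them at once, with no loss in the bound. If $c\ge d+1$ families are given and at least an $\alpha$-fraction of the colorful $c$-tuples intersect, then one point lies in at least a $(1-(1-\alpha)^{1/(d+1)})$-fraction of each of $c-d$ families. We find the optimal bound for every required number of families from $1$ to $c-d$ and, more generally, for an arbitrary matroid on the colors with an arbitrary threshold for each color. These results hold for $d$-Leray complexes. The method also gives a sharp counting version of the matroid Helly theorem of Kalai and Meshulam.

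Moreover, we show that McGinnis's upper bound on the number of faces with a prescribed number of vertices of each color is attained by convex sets, for all values of the parameters.
\end{abstract}

\section{Introduction}

Our aim is to strengthen the conclusion of the optimal colorful fractional Helly theorem so that one point works for several colors. We first recall the results that lead to this question.

Throughout, $d\ge1$ and $[c]:=\{1,\dots,c\}$. We consider finite nonempty families $\F_1,\dots,\F_c$ of convex sets in $\R^d$, of sizes $n_1,\dots,n_c$; repetitions are allowed. A \emph{colorful $c$-tuple} consists of one member of each family, and it \emph{intersects} if its members have a common point.

\begin{theorem}[The colorful Helly theorem of Lov\'asz, see \cite{Bar82}]
If $c=d+1$ and all colorful $c$-tuples intersect, then some $\F_i$ has a common point.
\end{theorem}

B\'ar\'any, Fodor, Montejano, Oliveros, and P\'or~\cite{BFMOP14} proved a fractional version. Kim~\cite{Kim17} improved their bound and conjectured the optimal one, which was then established by Bulavka, Goodarzi, and Tancer. A second proof is due to Chakraborti, Cho, Kim, and Kim~\cite{CCKK26}.

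\begin{theorem}[The optimal colorful fractional Helly theorem \cite{BGT21}]\label{t:bgt}
If $c=d+1$ and at least $\alpha n_1\cdots n_c$ colorful $c$-tuples intersect, where $\alpha\in(0,1]$, then for some $i$ there is a point in at least $(1-(1-\alpha)^{1/(d+1)})n_i$ members of $\F_i$.
\end{theorem}

Additional colors give a stronger conclusion in the colorful Helly theorem. The following is a special case of a theorem of Kalai and Meshulam.

\begin{theorem}[\cite{KM05}]\label{t:km}
If $c\ge d+1$ and all colorful $c$-tuples intersect, then a single point belongs to all members of $c-d$ of the families.
\end{theorem}

In the fractional setting, repeated use of Theorem~\ref{t:bgt} gives $c-d$ families with a large intersecting subfamily, but each comes with its own point. We prove that one point suffices. We also find the optimal bound when fewer than $c-d$ families are required. Let
\[
\alpha(q,d,\beta):=\sum_{j=0}^{d}\binom qj(1-\beta)^j\beta^{q-j}.
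\]

\begin{theorem}[One point for $s$ colors]\label{t:convex}
Let $1\le s\le c-d$ and $\beta\in(0,1]$. Assume that at least $\alpha(c-s+1,d,\beta)\,n_1\cdots n_c$ colorful $c$-tuples intersect. Then there are a point $p$ and $s$ indices $i$ such that $p$ belongs to at least $\beta n_i$ members of $\F_i$ for each of them. The constant $\alpha(c-s+1,d,\beta)$ cannot be lowered.
\end{theorem}

For $s=c-d$ the constant is $1-(1-\beta)^{d+1}$. Thus Theorem~\ref{t:convex} contains Theorem~\ref{t:bgt} (take $c=d+1$) and Theorem~\ref{t:km} (take $\beta=1$). The case $s=1$ is in \cite[Theorem~12]{BGT21}. To our knowledge, the cases with $s\ge2$ and $\beta<1$ are new.

Our proof works in the face ring of the nerve. Fl\o ystad~\cite{Flo11} and McGinnis~\cite{McG26} have used commutative algebra for colorful Helly theorems before. As in \cite{BGT21,CCKK26}, we put vectors in general position within each color. The main new ingredient is an exterior algebra on the \emph{set of colors}. It lets us handle the fact that the colors in which a face is large vary from face to face.

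\subsection{$d$-Leray complexes}

Let $\KK$ be a simplicial complex on $N=N_1\sqcup\dots\sqcup N_c$, where $n_i:=|N_i|\ge1$ and $\emptyset\in\KK$. It is \emph{$d$-Leray} if $\tilde H_j(\KK[A];\Q)=0$ for every induced subcomplex $\KK[A]$ and every $j\ge d$. Equivalently, $\tilde H_j(\lk\sigma;\Q)=0$ for every face $\sigma$ and every $j\ge d$ \cite[Proposition~3.1]{KM06}. The \emph{nerve} of a family of sets is the complex of its intersecting subfamilies. Nerves of convex sets in $\R^d$ are $d$-collapsible, and $d$-collapsible complexes are $d$-Leray~\cite{Weg75}. Theorem~\ref{t:bgt} was proved in \cite{BGT21} for $d$-collapsible complexes and conjectured there for $d$-Leray complexes. McGinnis~\cite{McG26} proved this conjecture.

A set $S\subseteq N$ is \emph{rainbow} if it has at most one vertex of each color, and $\col(S)\subseteq[c]$ is its set of colors. For $\kvec=(k_1,\dots,k_c)$, a set is \emph{$\kvec$-colorful} if it has exactly $k_i$ vertices in $N_i$ for all $i$. Let $f_\kvec(\KK)$ be the number of $\kvec$-colorful faces. We write $\one:=(1,\dots,1)$ and $\delta(\KK):=f_\one(\KK)/(n_1\cdots n_c)$. Apart from its last sentence, Theorem~\ref{t:convex} is the following theorem applied to the nerve.

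\begin{theorem}[One face for $s$ colors]\label{t:leray}
Let $\KK$ be $d$-Leray, $1\le s\le c-d$ and $\beta\in(0,1]$. If $\delta(\KK)\ge\alpha(c-s+1,d,\beta)$, then some face $\sigma$ satisfies $|\sigma\cap N_i|\ge\beta n_i$ for at least $s$ colors $i$.
\end{theorem}

\subsection{Matroids on the colors}

\paragraph{The main technical result.}
Fix thresholds $\bbeta=(\beta_1,\dots,\beta_c)\in[0,1)^c$. A color $i$ is \emph{small} for a face $\sigma$ if $|\sigma\cap N_i|\le\beta_in_i$, and \emph{large} otherwise. For $B\subseteq[c]$ let
\[
\alpha_B(d,\bbeta):=\sum_{J\subseteq B,\ |J|\le d}\ \prod_{i\in J}(1-\beta_i)\prod_{i\in B\setminus J}\beta_i .
\]
This is the probability that at most $d$ of some independent events, with probabilities $1-\beta_i$ for $i\in B$, occur. In particular, it is nondecreasing in each $\beta_i$.

\begin{theorem}\label{t:main}
Let $\KK$ be $d$-Leray, let $\bbeta\in[0,1)^c$ and let $M$ be a matroid on $[c]$. Assume that the small colors of every face span $M$. Then
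\[
\delta(\KK)\le\max\{\alpha_B(d,\bbeta): B\text{ is a basis of }M\}.
\]
If all $\beta_in_i$ are positive integers, then equality is attained by a nerve of convex sets in $\R^d$.
\end{theorem}

In other words, if the density exceeds the maximum, then the large colors of a single face contain a cocircuit of $M$. The earlier results concern the free matroid, whose cocircuits are singletons. As another example, let the colors be the edges of a graph and let $M$ be its cographic matroid. Then we obtain a face that is large in all colors of some cycle.

We prove the inequality in Section~\ref{s:algebra} and its tightness in Section~\ref{s:k}. It implies Theorem~\ref{t:leray} as follows.

\begin{proof}[Proof of Theorem~\ref{t:leray} modulo Theorem~\ref{t:main}]
Let $q:=c-s+1\ge d+1$. If the conclusion fails, then every face $\sigma$ has $|\sigma\cap N_i|<\beta n_i$ for at least $q$ colors. By integrality there is $\beta'\in(0,\beta)$ such that each of these inequalities implies $|\sigma\cap N_i|\le\beta'n_i$. Theorem~\ref{t:main} for the uniform matroid of rank $q$ gives $\delta(\KK)\le\alpha(q,d,\beta')$. The function $x\mapsto\alpha(q,d,x)$ has derivative $q\binom{q-1}{d}(1-x)^dx^{q-1-d}>0$ on $(0,1)$. Hence $\delta(\KK)<\alpha(q,d,\beta)$, a contradiction.
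\end{proof}

\paragraph{Counting independent non-faces.}
The full theorem of Kalai and Meshulam~\cite[Theorem~1.6]{KM05} says that if a $d$-Leray complex contains all independent sets of a matroid on its vertices, then the complement of some face has rank at most $d$. Our method gives a counting version.

\begin{theorem}\label{t:count}
Let $\KK$ be $d$-Leray, let $M$ be a matroid on $[c]$ and let $1\le t_i\le n_i$ be integers. Assume that $\{i:|N_i\setminus\sigma|\ge t_i\}$ has rank at least $d+1$ for every face $\sigma$. Then
\[
\sum_S\ \prod_{i\in\col(S)}\frac1{t_i}\ \ge\ 1,
\]
where $S$ runs over the rainbow non-faces of size $d+1$ with $\col(S)$ independent. If $t_i<n_i$ for all $i$, then equality is attained by a nerve of convex sets in $\R^d$.
\end{theorem}

For $n_i=t_i=1$ this is the theorem of Kalai and Meshulam. For $c=d+1$ it says that there are at least $t_1\cdots t_{d+1}$ colorful non-faces. This is Kim's refined conjecture, proved in \cite{BGT21} for $d$-collapsible complexes and in \cite{McG26} for $d$-Leray complexes.

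\subsection{Several sets of the same color}

Now assume that every face has at most $r_i$ vertices of color $i$, for every $i$. An upper bound on $f_\kvec$ for $d$-collapsible complexes is given in \cite[Theorem~10]{BGT21}. McGinnis found the exact bound, which we write in a different notation. For $1\le r_i<n_i$ and $\mathbf 0\le\kvec\le\rvec$ (coordinatewise), let
\[
m_\kvec(\nvec,d,\rvec):=\sum_{\substack{\mathbf 0\le\lvec\le\kvec\\ \ell_1+\dots+\ell_c\le d}}\ \prod_{i=1}^c\binom{n_i-r_i+\ell_i-1}{\ell_i}\binom{r_i-\ell_i}{k_i-\ell_i}.
\]

\begin{theorem}[McGinnis \cite{McG26}]\label{t:mcg}
If $\KK$ is $d$-Leray and every face has at most $r_i$ vertices in $N_i$ for each $i$, then $f_\kvec(\KK)\le m_\kvec(\nvec,d,\rvec)$.
\end{theorem}

For $c=1$ and convex sets, this is the upper bound theorem of Eckhoff~\cite{Eck85} and Kalai~\cite{Kal84}. McGinnis shows that his bound is attained by a $d$-collapsible complex. Such a complex need not be a nerve of convex sets in $\R^d$, and for several colors the usual example with generic hyperplanes is in general only asymptotically tight. We show that convex sets attain the bound exactly.

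\begin{theorem}\label{t:tight}
Let $c,d\ge1$ and $1\le r_i<n_i$ for $i\in[c]$. There are families $\F_1,\dots,\F_c$ of convex sets in $\R^d$ with $|\F_i|=n_i$ such that no point lies in more than $r_i$ members of $\F_i$, and the nerve $\KK$ satisfies $f_\kvec(\KK)=m_\kvec(\nvec,d,\rvec)$ for all $\kvec\le\rvec$ simultaneously.
\end{theorem}

The construction is in Section~\ref{s:k}. There we also include a short proof of Theorem~\ref{t:mcg}.

\section{Face rings and exterior algebra}\label{s:algebra}

Here we prove the inequalities in Theorems~\ref{t:main} and~\ref{t:count}. Let $P:=\Q[x_v:v\in N]$. We grade it by $\Z^c$, giving $x_v$ the $i$th unit vector as degree when $v\in N_i$. Write $x^A:=\prod_{v\in A}x_v$. Let $I$ be the ideal generated by the $x^A$ with $A\notin\KK$, and let $\Q[\KK]:=P/I$. For a face $\sigma$, let $\Q[\sigma]:=P/(x_v:v\notin\sigma)$.

\paragraph{From the faces to the complex.}
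The Leray property enters through the next lemma. The exact sequence in its proof is an instance of the Alexander duality for modules of Miller~\cite{Mil00} and R\"omer~\cite{Rom01}.

\begin{lemma}\label{l:tor}
Let $\KK$ be $d$-Leray, let $X$ be a $\Z^c$-graded $P$-module and let $\avec\in\Z^c$. If $\Tor^P_p(\Q[\sigma],X)_\avec=0$ for all $\sigma\in\KK$ and all $p\le d$, then $X_\avec=(IX)_\avec$.
\end{lemma}

\begin{proof}
Let $F_\bullet$ be the minimal $\Z^N$-graded free resolution of the ideal $I^*:=(x^{N\setminus\sigma}:\sigma\in\KK)$. The dual form of Hochster's formula \cite[Corollary~1.40]{MS05} says that each basis element $b$ of $F_p$ has degree $N\setminus\sigma_b$ for a face $\sigma_b$, and that a face $\sigma$ occurs $\dim\tilde H_{p-1}(\lk\sigma;\Q)$ times. Thus $F_p=0$ for $p>d$. The differential has the form
\[
\partial b=\sum_{b':\ \sigma_b\subseteq\sigma_{b'}}\lambda_{bb'}\,x^{\sigma_{b'}\setminus\sigma_b}\,b',\qquad\lambda_{bb'}\in\Q,
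\]
and a basis element $b$ of $F_0$ maps to $x^{N\setminus\sigma_b}$.

Let $G^p:=\bigoplus_b\Q[\sigma_b]$, with $b$ running over the basis of $F_p$. Map $G^{p-1}$ to $G^p$ by $\lambda_{bb'}$ times the natural surjections $\Q[\sigma_{b'}]\to\Q[\sigma_b]$. Map $\Q[\KK]$ to $G^0$ by the natural surjections. We claim that
\[
0\to\Q[\KK]\to G^0\to G^1\to\dots\to G^d\to0
\]
is exact. Consider the $\Z^N$-degree of a monomial with support $A$. In this degree, $G^p$ has a basis indexed by the $b$ with $A\subseteq\sigma_b$, and $\Q[\KK]$ has dimension $1$ or $0$ according to whether $A\in\KK$. The same descriptions apply to $F_p$ and $I^*$ in degree $N\setminus A$, and the matrices of the maps are transposed. So in this degree our sequence is the dual of an exact sequence, which proves the claim.

Let $L^p$ be the kernel of the map leaving $G^p$. Then $L^0=\Q[\KK]$ and $L^d=G^d$. The sequences $0\to L^p\to G^p\to L^{p+1}\to0$ give exact sequences
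\[
\Tor_{p+1}(L^{p+1},X)_\avec\to\Tor_p(L^p,X)_\avec\to\Tor_p(G^p,X)_\avec=0 .
\]
By descending induction, $\Tor_p(L^p,X)_\avec=0$ for $p=d,\dots,0$. The case $p=0$ reads $(X/IX)_\avec=0$.
\end{proof}

\paragraph{Colored linear forms.}
Fix integers $0\le r_i<n_i$ and put $t_i:=n_i-r_i$. In the rest of this section, $i$ is small for $\sigma$ if $|\sigma\cap N_i|\le r_i$, that is, if $|N_i\setminus\sigma|\ge t_i$. Choose distinct positive rationals $\gamma_v$ for $v\in N$. Let $\Theta_i$ be the span of the $r_i$ forms
\[
\theta_{i,j}:=\sum_{v\in N_i}\gamma_v^{\,j-1}x_v,\qquad j\in[r_i],
\]
and let $\Theta:=\bigoplus_i\Theta_i$. (Such colored systems of forms go back to Stanley~\cite{Sta79}.) Let $Z_i:=\langle x_v:v\in N_i\rangle/\Theta_i$ and let $z_v\in Z_i$ be the image of $x_v$. Then $\dim Z_i=t_i$. Since any $r_i$ columns of the Vandermonde matrix are independent, any $t_i$ of the vectors $z_v$, $v\in N_i$, span $Z_i$.

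For $J\subseteq[c]$ let $Z_J:=\bigotimes_{i\in J}Z_i$, with tensor factors always reordered by color, and let $Z:=Z_{[c]}$. A rainbow set $S$ determines the subspace
\[
Z(S):=\Big(\bigotimes_{v\in S}z_v\Big)\otimes Z_{[c]\setminus\col(S)}\ \subseteq\ Z,\qquad \frac{\dim Z(S)}{\dim Z}=\prod_{i\in\col(S)}\frac1{t_i}.
\]
Let $U_J$ be the sum of the $Z(S)$ over all rainbow non-faces $S$ with $\col(S)=J$. Supersets of non-faces are non-faces and the $z_v$ span each $Z_i$. Hence
\begin{equation}\label{e:mono}
U_J\subseteq U_{J'}\quad\text{whenever }J\subseteq J'.
\end{equation}

\paragraph{Coefficient systems.}
A \emph{coefficient system} is a vector space $Y_\emptyset$ with subspaces $Y_J$, $J\subseteq[c]$, such that $Y_{J'}\subseteq Y_J$ whenever $J\subseteq J'$. For disjoint $A,C\subseteq[c]$ define a chain complex $\CC(A,C)$ by
\[
\CC(A,C)_p:=\bigoplus_{C\subseteq J\subseteq A\cup C,\ |J|=p}Y_J .
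\]
Its differential consists of the inclusions $Y_J\to Y_{J\setminus\{i\}}$ for $i\in J\cap A$, with signs $(-1)^{|\{j\in J:j<i\}|}$. A set $H\subseteq[c]$ is \emph{admissible} if $\CC(A,C)$ has no homology in degrees $p\le d$ whenever $A\cup C\supseteq H$.

\begin{lemma}\label{l:span}
Let $\KK$ be $d$-Leray. If the small colors of every face form an admissible set, then
\[
Z\otimes Y_\emptyset=\sum_{J\subseteq[c]}U_J\otimes Y_J .
\]
\end{lemma}

\begin{proof}
Let $X:=\bigoplus_{J\subseteq[c]}Z_{[c]\setminus J}\otimes Y_J$, where the summand of $J$ has degree $\one-\one_J$ and $\one_J$ is the indicator vector of $J$. Let $v\in N_i$. If $i\notin J$, let $x_v$ act on the summand of $J$ as zero. If $i\in J$, let it map this summand to that of $J\setminus\{i\}$ by $w\otimes y\mapsto(z_v\otimes w)\otimes y$. These operators commute, so $X$ is a graded $P$-module. The monomials of degree $\one_J$ in $I$ are the $x^S$ with $S$ a rainbow non-face and $\col(S)=J$. Therefore $X_\one=Z\otimes Y_\emptyset$ and $(IX)_\one=\sum_JU_J\otimes Y_J$. It remains to check the assumption of Lemma~\ref{l:tor} for $\avec=\one$.

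Let $\sigma\in\KK$. We compute $\Tor_p(\Q[\sigma],X)$ from the Koszul complex of $(x_v)_{v\notin\sigma}$ with coefficients in $X$. In degree $\one$, its $p$th term is
\[
\bigoplus_{|J|=p}\Big(\bigotimes_{i\in J}\Q^{N_i\setminus\sigma}\Big)\otimes Z_{[c]\setminus J}\otimes Y_J .
\]
The differential is induced by the inclusions among the $Y_J$ and by the maps $\varphi_i\colon\Q^{N_i\setminus\sigma}\to Z_i$ that send the $v$th unit vector to $z_v$. In suitable bases, $\varphi_i$ is a direct sum of maps of three types: the identity $\Q\to\Q$, the map $\Q\to0$, and the map $0\to\Q$.

The Koszul complex splits accordingly, with one direct summand for each choice of a summand of every $\varphi_i$. This direct summand is $\CC(A,C)$, where $A$ and $C$ are the sets of colors at which the first and the second type were chosen. If $i$ is small for $\sigma$, then $\varphi_i$ is surjective, so the third type does not occur and $i\in A\cup C$. By admissibility, no summand has homology in degrees $p\le d$.
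\end{proof}

The simplest choice of coefficients already gives the counting theorem.

\begin{proof}[Proof of the inequality in Theorem~\ref{t:count}]
Truncate $M$ to rank $d+1$. The small colors of each face then span $M$. Let $Y_J:=\Q$ if $J$ is independent and $Y_J:=0$ otherwise.

Suppose that $A\cup C$ spans $M$. If $C$ is dependent, then $\CC(A,C)=0$. Otherwise $\CC(A,C)$ is, up to signs and a shift, the augmented chain complex of the independence complex of $(M/C)|A$. Independence complexes of matroids have reduced homology only in the top dimension~\cite{Bjo92}, which here corresponds to $|J|=d+1$. So spanning sets are admissible.

By Lemma~\ref{l:span} and \eqref{e:mono}, $Z$ is the sum of the $U_J$ over the bases $J$. Thus $Z=\sum_SZ(S)$, with $S$ as in the theorem, and we compare dimensions.
\end{proof}

For Theorem~\ref{t:main} we need larger coefficients. Given vectors $g_1,\dots,g_c$ in a finite-dimensional space $V$, let $g_J$ be the exterior product of the $g_i$ with $i\in J$, in increasing order.

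\begin{lemma}\label{l:wedge}
Let $D\ge0$ and $Y_J:=g_J\wedge\bigwedge^{D-|J|}V\subseteq\bigwedge^DV$, where $Y_J:=0$ for $|J|>D$. If the $g_i$ with $i\in A\cup C$ span $V$, then $\CC(A,C)$ has no homology in degrees $p<D$.
\end{lemma}

\begin{proof}
We use induction on $|A|$, for all $V$, $D$ and $C$ at once. If $g_C=0$ or $|C|>D$, the complex is zero. Otherwise let $V':=V/\langle g_i:i\in C\rangle$. Multiplication by $g_C$ identifies $g_{J\setminus C}\wedge\bigwedge^{D-|J|}V'$ with $Y_J$ for all $J\supseteq C$. So, up to signs and a shift by $|C|$, our complex is $\CC(A,\emptyset)$ for $V'$ and $D-|C|$. We may therefore assume $C=\emptyset$, and also $D\ge1$.

Suppose first that $(g_i)_{i\in A}$ is a basis of $V$. Then $Y_J$ is spanned by the $g_T$ with $J\subseteq T\subseteq A$ and $|T|=D$. The complex splits into one summand for each $T$. This summand is the augmented chain complex of the nonempty simplex $T$, which is exact.

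Otherwise there is $a\in A$ such that the $g_i$ with $i\in A\setminus\{a\}$ still span $V$. Then $\CC(A\setminus\{a\},\emptyset)$ is a subcomplex of $\CC(A,\emptyset)$ with quotient $\CC(A\setminus\{a\},\{a\})$. By induction, neither has homology in degrees $p<D$. The long exact sequence finishes the proof.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{t:main}]
Let $r_i:=\lfloor\beta_in_i\rfloor$. Replacing $\beta_i$ by $r_i/n_i$ does not change the small colors and does not increase any $\alpha_B$. So assume $\beta_i=r_i/n_i$, and number the colors so that $\beta_1\ge\dots\ge\beta_c$. Let $B=\{b_1<\dots<b_q\}$ be the lexicographically first basis of $M$. We show that $\delta(\KK)\le\alpha_B(d,\bbeta)$. This is trivial if $q\le d$, so let $q\ge d+1$. Put
\[
w_J:=\prod_{i\in J}(1-\beta_i)\prod_{i\notin J}\beta_i,\qquad\text{so that}\qquad\alpha_B(d,\bbeta)=\sum_{J\subseteq[c],\ |J\cap B|\le d}w_J .
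\]

\emph{Step 1: bounding the density.}
Let $R:=\Q[\KK]$ and $\bar R:=R/\Theta R$. Then $\dim R_\one=f_\one(\KK)$ and $\bar R_{\one_J}\otimes Z_{[c]\setminus J}\cong Z/U_J$. By the graded Nakayama lemma, lifts of a homogeneous basis of $\bar R$ generate $R$ as a module over the polynomial ring $\Q[\Theta]$. The part of $\Q[\Theta]$ of degree $\one-\one_J$ has dimension $\prod_{i\notin J}r_i$. Hence $f_\one(\KK)\le\sum_J\dim\bar R_{\one_J}\prod_{i\notin J}r_i$. Dividing by $n_1\cdots n_c$, we get
\begin{equation}\label{e:density}
\delta(\KK)\le\sum_{J\subseteq[c]}w_J\,\frac{\dim(Z/U_J)}{\dim Z}.
\end{equation}

\emph{Step 2: replacing the matroid by vectors.}
By Gale's theorem on greedy bases~\cite{Gal68}, every basis $\{a_1<\dots<a_q\}$ of $M$ satisfies $a_j\ge b_j$ for all $j$. Let $V:=\Q^q$, and let $g_i$ be a generic linear combination of the unit vectors $e_j$ with $b_j\le i$. For every basis of $M$, the matrix $(g_{a_1},\dots,g_{a_q})$ has generic entries on its diagonal, and so it is nonsingular. Thus sets that span $M$ give sets of vectors that span $V$. Moreover, $g_{b_1},\dots,g_{b_j}$ form a basis of $\langle e_1,\dots,e_j\rangle$ for each $j$. So for $i\notin B$ we can write
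\[
g_i=\sum_{b\in B,\ b<i}\mu_{ib}\,g_b .
\]
Lemma~\ref{l:wedge} with $D=d+1$ and Lemma~\ref{l:span} give
\begin{equation}\label{e:onto}
Z\otimes\bigwedge\nolimits^{d+1}V=\sum_{|J|\le d+1}U_J\otimes\Big(g_J\wedge\bigwedge\nolimits^{d+1-|J|}V\Big).
\end{equation}

\emph{Step 3: the exterior algebra on the colors.}
Let $E$ be the exterior algebra with generators $u_1,\dots,u_c$. By \eqref{e:mono}, $U:=\bigoplus_JU_J\otimes u_J$ is an $E$-submodule of $Z\otimes E$. Define new generators of $E$ by
\[
y_b:=u_b\quad(b\in B),\qquad y_i:=u_i-\sum_{b\in B,\ b<i}\mu_{ib}\,u_b\quad(i\notin B).
\]
The kernel of the surjection $E\to\bigwedge V$, $u_i\mapsto g_i$, is spanned by the products $y_J$ with $J\not\subseteq B$. By \eqref{e:onto}, the part of $U$ of degree $d+1$ maps onto $Z\otimes\bigwedge^{d+1}V$. Consequently, for $J_0\subseteq B$ with $|J_0|=d+1$,
\[
Z\otimes y_{J_0}\ \subseteq\ U+\sum_{|J'|=d+1,\ |J'\cap B|\le d}Z\otimes y_{J'} .
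\]
If $|J\cap B|>d$, choose such a $J_0$ inside $J$ and multiply by $y_{J\setminus J_0}$. We see that, modulo $U$, the space $Z\otimes y_J$ lies in the sum of the $Z\otimes y_{J''}$ with $|J''\cap B|<|J\cap B|$. By induction,
\begin{equation}\label{e:gen}
Z\otimes E=U+\sum_{|J\cap B|\le d}Z\otimes y_J .
\end{equation}

\emph{Step 4: the weights.}
Replacing $i\in J$ by a smaller color $b\notin J$ does not increase $w_J$, because $(1-\beta_b)\beta_i\le(1-\beta_i)\beta_b$. Hence $y_J$ is a combination of products $u_{J'}$ with $w_{J'}\le w_J$. Fix $x\ge0$, and factor \eqref{e:gen} by $U$ and by all $Z\otimes u_J$ with $w_J\le x$. The left side becomes $\bigoplus_{w_J>x}Z/U_J$. On the right side, all terms with $w_J\le x$ vanish. Therefore
\[
\sum_{J:\ w_J>x}\dim(Z/U_J)\ \le\ \dim Z\cdot\big|\{J: w_J>x,\ |J\cap B|\le d\}\big| .
\]
Integrating over $x\ge0$ yields $\sum_Jw_J\dim(Z/U_J)\le\alpha_B(d,\bbeta)\dim Z$. Together with \eqref{e:density}, this proves the inequality.
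\end{proof}

\section{$\kvec$-colorful faces and tightness}\label{s:k}

We first extend Theorem~\ref{t:leray} to faces with several vertices of the same color. Then we turn to Theorems~\ref{t:mcg} and~\ref{t:tight}, which also supply all the remaining tightness claims.

\begin{corollary}
Let $\KK$ be $d$-Leray, $\mathbf 0\le\kvec\le\nvec$, $k:=k_1+\dots+k_c$, $1\le s\le k-d$ and $\beta\in(0,1]$. If $f_\kvec(\KK)\ge\alpha(k-s+1,d,\beta)\prod_i\binom{n_i}{k_i}$, then some face $\sigma$ satisfies
\[
\sum_{i:\ |\sigma\cap N_i|\ge\beta n_i}k_i\ \ge\ s .
\]
\end{corollary}

\begin{proof}
We duplicate vertices as in \cite[Lemma~15]{BGT21}. Let $\KK'$ have the $k$ color classes $N_i\times\{j\}$, $j\in[k_i]$, and let its faces be the sets whose projection to $N$ is a face of $\KK$. Duplicating a vertex preserves the $d$-Leray property \cite[Proposition~14(i)]{AKMM02}, so $\KK'$ is $d$-Leray. Choose one vertex from each class uniformly at random, project to $N$, and extend the result uniformly at random to a $\kvec$-colorful set. By symmetry, this set is uniformly distributed. If it is a face of $\KK$, then the chosen vertices form a face of $\KK'$. Hence $\delta(\KK')\ge f_\kvec(\KK)/\prod_i\binom{n_i}{k_i}$. Apply Theorem~\ref{t:leray} to $\KK'$ and project the resulting face.
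\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mcg}]
Deleting colors, we may assume that all $k_i\ge1$. We keep the notation $\Theta$, $t_i$, $R$ and $\bar R$. Let $X:=P/\Theta P$, a polynomial ring with $t_i$ variables of color $i$. For a face $\sigma$, the images of the $x_v$ with $v\notin\sigma$ span all linear forms of $X$. Their Koszul homology is therefore the exterior algebra on the linear relations among them. So $\Tor_p(\Q[\sigma],X)$ lives in total degree $p$ only. By Lemma~\ref{l:tor}, $\bar R_{\lvec}=0$ whenever $\sum_i\ell_i>d$. For every $\lvec$ we have $\dim\bar R_{\lvec}\le\dim X_{\lvec}=\prod_i\binom{t_i+\ell_i-1}{\ell_i}$.

Let $R'$ be the quotient of $R$ by the forms $\theta_{i,j}$ with $j<k_i$. There remain $r_i-k_i+1$ forms of color $i$, and they have $\binom{r_i-\ell_i}{k_i-\ell_i}$ monomials of degree $k_i-\ell_i$. Nakayama's lemma gives $\dim R'_\kvec\le m_\kvec(\nvec,d,\rvec)$.

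For each $\kvec$-colorful face $\sigma$ there is a point $p_\sigma\in\Q^N$, with support exactly $\sigma$, at which all $\theta_{i,j}$ with $j<k_i$ vanish. Indeed, the kernel of a $(k_i-1)\times k_i$ Vandermonde matrix is spanned by a vector with no zero entry. Evaluation at $p_\sigma$ is well defined on $R'$. For a $\kvec$-colorful face $\tau$, we have $x^\tau(p_\sigma)\ne0$ if and only if $\tau=\sigma$. Thus these $x^\tau$ are linearly independent in $R'_\kvec$, and $f_\kvec(\KK)\le\dim R'_\kvec$.
\end{proof}

\paragraph{One color.}
Let $1\le r<n$, $t:=n-r$ and $\nu:=r+1$. In the simplex $\Delta^r=\{(y_0,\dots,y_r)\ge0:\sum_jy_j=1\}$ consider the following $n$ compact convex sets. The first $r+1$ are the facets $F_j:=\{y_j=0\}$. The other $t-1$ are
\[
T_s:=\Big\{y\in\Delta^r:\ y_j\nu^{2sj}\le\sum_{h\ne j}y_h\nu^{2sh}\ \text{ for all }j\Big\},\qquad s=1,\dots,t-1.
\]
The condition defining $T_s$ says that the list of terms is not lopsided in the sense of Purbhoo~\cite{Pur08}. These sets play the role of tropical hyperplanes~\cite{DS04}.

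\begin{lemma}\label{l:gadget}
\textup{(i)} No point lies in more than $r$ of these $n$ sets.

\textup{(ii)} If $G\subseteq\{0,\dots,r\}$ and $|G|>h$, then any $h$ of the sets $T_s$ have a common point with support in $G$.
\end{lemma}

\begin{proof}
For (i), fix $y\in\Delta^r$. For real $u$, let $j(u)$ be the largest index that maximizes the term $y_j\nu^{uj}$. The function $j(u)$ is nondecreasing and takes values in $\supp y$. Suppose that $y\in T_s$, and let $j:=j(2s)$. Some $h\ne j$ satisfies
\[
y_h\nu^{2sh}\ge y_j\nu^{2sj}/r>y_j\nu^{2sj}/\nu .
\]
If $h>j$, then term $h$ exceeds term $j$ at $u=2s+1$. If $h<j$, it does so at $u=2s-1$. In both cases $j(2s-1)<j(2s+1)$. Hence $y$ lies in at most $|\supp y|-1$ of the sets $T_s$. It lies in exactly $r+1-|\supp y|$ facets, which proves (i).

For (ii), there is a nonzero real polynomial $\sum_{j\in G}\eta_j\xi^j$ in $\xi$ that vanishes at the $h$ relevant numbers $\nu^{2s}$. Take $y_j$ proportional to $|\eta_j|$ for $j\in G$, and $y_j=0$ otherwise. The triangle inequality shows that $y$ lies in the $h$ sets.
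\end{proof}

By compactness, (i) remains true when we replace the sets by their open $\varepsilon$-neighborhoods in $\Delta^r$, for small $\varepsilon>0$. Let $\DD(n,r)$ be this family of relatively open convex sets. We keep the names of its members, and we read indices of facets and coordinates modulo $r+1$.

Given an integer $a$, list $\DD(n,r)$ as $T_1,\dots,T_{t-1},F_a,F_{a+1},\dots,F_{a+r}$. Let $\tau$ be a subfamily of size $k\le r$. Its \emph{$a$-level} is the least $\ell\ge0$ such that $\tau$ has at most $\ell$ members among the first $t+\ell$ sets of the list. Clearly the $a$-level is at most $k$.

\begin{lemma}\label{l:level}
For $0\le\ell\le k$, exactly $\binom{t+\ell-1}{\ell}\binom{r-\ell}{k-\ell}$ subfamilies of size $k$ have $a$-level $\ell$. Each of them has a common point whose support is exactly $\{a,\dots,a+\ell\}$.
\end{lemma}

\begin{proof}
If $\tau$ has level $\ell$, then by minimality it has exactly $\ell$ members among the first $t+\ell-1$ sets, and it omits the next set. Conversely, such a $\tau$ has at least $j+1$ members among the first $t+j$ sets for each $j<\ell$, so its level is $\ell$. The other $k-\ell$ members are chosen freely from the last $r-\ell$ sets. This gives the count.

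Suppose that $\tau$ has level $\ell$ and contains $h$ of the sets $T_s$. Then it contains at most $\ell-h$ of $F_a,\dots,F_{a+\ell}$. So the set $G$ of indices $j\in\{a,\dots,a+\ell\}$ with $F_j\notin\tau$ has more than $h$ elements. The point given by Lemma~\ref{l:gadget}(ii) lies in all members of $\tau$. They are open, so we can perturb the point to have the required support.
\end{proof}

\paragraph{Combining the colors.}
We now place the colors in one $d$-simplex, each at its own scale.

\begin{proof}[Proof of Theorem~\ref{t:tight}]
For a parameter $\lambda>0$, define $\pi_i\colon\Delta^d\to\Delta^{r_i}$ by letting the $j$th coordinate of $\pi_i(x)$ be proportional to
\[
\sum_{\substack{0\le a\le d\\ a\equiv j\ (\mathrm{mod}\ r_i+1)}}\lambda^{ia}x_a .
\]
This is a linear map followed by division by a positive linear function, so preimages of convex sets are convex. Let $\F_i$ consist of the preimages of the members of $\DD(n_i,r_i)$, and identify the affine hull of $\Delta^d$ with $\R^d$. No point lies in more than $r_i$ members of $\F_i$.

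Consider subfamilies $\tau_i\subseteq\DD(n_i,r_i)$ of sizes $k_i\le r_i$. Put $a_0:=0$. For $i=1,\dots,c$, let $\ell_i$ be the $a_{i-1}$-level of $\tau_i$ and put $a_i:=a_{i-1}+\ell_i$. The count in Lemma~\ref{l:level} does not depend on $a$. Hence exactly $m_\kvec(\nvec,d,\rvec)$ tuples $(\tau_1,\dots,\tau_c)$ have $a_c\le d$. We show that each such tuple gives an intersecting subfamily for all large $\lambda$.

Let $y^i$ be a common point of $\tau_i$ with support $\{a_{i-1},\dots,a_i\}$, as in Lemma~\ref{l:level}. Choose positive numbers $\zeta_0,\dots,\zeta_{a_c}$ such that $(\zeta_{a_{i-1}},\dots,\zeta_{a_i})$ is proportional to $(y^i_{a_{i-1}},\dots,y^i_{a_i})$ for every $i$. This can be done for $i=1,2,\dots$ in turn, since each interval meets the previous ones only in its first index. Let $\phi(0):=0$, and let $\phi(a):=\phi(a-1)+i$ for $a_{i-1}<a\le a_i$. Let $x(\lambda)\in\Delta^d$ have coordinates proportional to $\zeta_a\lambda^{-\phi(a)}$ for $a\le a_c$, and zero for $a>a_c$.

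The exponent $ia-\phi(a)$ strictly increases up to $a=a_{i-1}$, is constant up to $a=a_i$, and strictly decreases afterwards. Therefore $\pi_i(x(\lambda))\to y^i$ as $\lambda\to\infty$, for every $i$. The members of $\tau_i$ are open, so for large $\lambda$ the point $x(\lambda)$ lies in all the chosen preimages.

There are finitely many tuples, so one $\lambda$ works for all of them and for all $\kvec$. Thus $f_\kvec(\KK)\ge m_\kvec(\nvec,d,\rvec)$, and Theorem~\ref{t:mcg} gives equality.
\end{proof}

\paragraph{Tightness of Theorems~\ref{t:convex}, \ref{t:main} and~\ref{t:count}.}
Let $B\subseteq[c]$, and let $r_i=\beta_in_i$ be integers with $1\le r_i<n_i$. For the colors in $B$ take the families from Theorem~\ref{t:tight}. Fill the other color classes with copies of $\R^d$. Every color of $B$ is small for every face of the nerve $\KK$, and the formula for $m_\one$ gives $\delta(\KK)=\alpha_B(d,\bbeta)$.

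For Theorem~\ref{t:main}, let $B$ be a basis attaining the maximum.

For Theorem~\ref{t:count}, let $B$ be an independent set of size $d+1$, and let $r_i=n_i-t_i$. All rainbow sets with at most $d$ colors from $B$ are faces, because their levels sum to at most $d$. Exactly $\prod_{i\in B}t_i$ rainbow sets with color set $B$ are non-faces. So the sum equals $1$.

For Theorem~\ref{t:convex}, let $|B|=c-s+1$ and let all $\beta_i$ equal a rational $\beta'\in(0,\beta)$, with the $n_i$ chosen so that $\beta'n_i$ is an integer. No point lies in $\beta n_i$ members of $\F_i$ for any $i\in B$, and only $s-1$ other colors remain. The density $\alpha(c-s+1,d,\beta')$ tends to $\alpha(c-s+1,d,\beta)$ as $\beta'\to\beta$.

\section{A version without matroids?}

It is tempting to go further and let the thresholds depend on the face. One would then ask for a face $\sigma$ with $\delta(\KK)\le\alpha_{[c]}(d,\bbeta(\sigma))$, where $\beta_i(\sigma):=|\sigma\cap N_i|/n_i$. This is false already for $d=1$ and $c=2$. Let
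\begin{align*}
\F_1&:=\{(-\infty,5],\ (-\infty,7],\ (-\infty,9],\ [8,\infty),\ [10,\infty)\},\\
\F_2&:=\{(-\infty,1],\ (-\infty,3],\ [2,\infty),\ [4,\infty),\ [6,\infty)\}.
\end{align*}
Exactly five colorful pairs are disjoint, so the density is $20/25$. Every point misses at least two members of one family and at least three members of the other. Thus $\alpha_{[2]}(1,\bbeta(\sigma))\le19/25$ for every face $\sigma$.

With fixed thresholds we know of no counterexample.

\begin{question}
Let $\KK$ be $d$-Leray and $\bbeta\in[0,1)^c$. Is there always a face whose set $H$ of small colors satisfies $\delta(\KK)\le\alpha_H(d,\bbeta)$?
\end{question}

Theorem~\ref{t:main} gives a positive answer when the inclusion-minimal sets of small colors are the bases of a matroid. It also does so when all $\beta_i$ are equal: use the uniform matroid whose rank is the least number of small colors of a face. We have not settled the general case. Our proof needs a single set $B$ that is optimal for all the level sets in Step~4, and it is the matroid that provides this set.

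\end{document}
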